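# The Reliability Function of Multicast with Feedback at High Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common message is sent to $K$ receivers over a discrete memoryless broadcast channel with a fixed-length code and noiseless feedback of all outputs. The objective is the best exponential decay rate of the error probability, known as the reliability function. We determine it by a single-letter formula on an interval of rates ending at capacity, for every channel satisfying an explicit regularity condition. Almost every channel satisfies this condition. The formula is attained by a deterministic rule that steers the input composition toward the receivers that are behind, and the converse is a new multi-receiver sphere-packing bound. We further obtain the leading term of the reliability function near capacity without the regularity condition. Feedback can multiply the high-rate exponent by $K$, although it gives no such gain with one receiver.

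***Index Terms*—** Broadcast channel, common message, feedback, error exponent, sphere-packing bound, approachability.

## I. Introduction

We study the delivery of one message to $K$ receivers in $n$ uses of a discrete memoryless channel. Each receiver decodes from its own output sequence. The transmitter sees all past outputs and may use them to choose the next input. The objective is to make the probability that some receiver errs decay as fast as possible in $n$, at a given rate $R$.

The problem arises in wireless multicast under a hard deadline. Different inputs, such as different beams, favor different receivers, and the transmitter must decide during the transmission whom to favor next.

### A. A Case Where Feedback Helps at High Rates

With one receiver, feedback does not improve the fixed-length error exponent above the critical rate. This follows from the sphere-packing bound with feedback [1]–[4].

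With several receivers, feedback still leaves the capacity unchanged, but it lets the transmitter compensate a receiver that has been unlucky. Trillingsgaard, Yang, Durisi and Popovski [5] used this to improve the second-order rate at a fixed error probability for two receivers. To our knowledge, the corresponding error exponent has remained open, and no upper bound on it accounts for the competition among the receivers.

### B. Main Results

For nonnegative receiver weights $\theta=(\theta_1,\dots,\theta_K)$, let
$$E_0(\theta)=\max_P\min_V\Big[D(V\|W|P)+\sum_k\theta_k I(P,V_k)\Big],$$
where $W$ is the broadcast channel and $V$ is a test channel with marginals $V_k$. Theorem 1 shows that for regular channels and all rates sufficiently close to the capacity $C$, the reliability function equals
$$E^*(R)=\max_{0\le\rho\le1}\ \min_{\theta\ge0:\ \sum_k\theta_k=\rho}\big[E_0(\theta)-\rho R\big].\tag{1}$$
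Almost every channel is regular (Proposition 1). The result rests on two bounds that hold for all channels and rates (Theorems 2 and 3).

We then drop regularity. Theorem 4 shows that the exponent is asymptotic to $(C-R)^2/(2\sigma_*^2)$ as $R\uparrow C$, whenever an explicit max–min variance $\sigma_*^2$ is positive. We do not determine the exponent at low rates.

### C. Related Work

For one receiver, Dobrushin [1] proved the sphere-packing bound with feedback for symmetric channels, and Haroutunian [2] gave a weaker bound for general channels. Augustin [3] sketched a proof of the general sphere-packing bound, and Nakiboğlu [4] completed it. A recent preprint [6] treats the point-to-point feedback reliability function at all positive rates. Our converse uses Haroutunian's auxiliary channels and Augustin's idea of retuning an auxiliary distribution between subblocks. A single tilting parameter is not sufficient here. We move a vector of parameters along a half-line that need not pass through the origin, and we add a rule for when to stop tilting.

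The closest work is [5], which treats two receivers with conditionally independent outputs at a fixed error probability. Two ideas in our scheme come from there. The encoder favors the receiver with less accumulated information, and the decoders search over the encoder's possible subcodeword choices. The variance of the weighted information density also appears in [5]. The results of [5] do not give an error exponent.

Truong and Tan [7] bounded the exponent of *variable-length* common-message codes. Wu, Minero and Wigger [8] studied the Gaussian channel, where doubly exponential decay is possible. Without feedback, the problem is coding for a compound channel [9], [10].

In both directions of the proof we control several running sums at once, in the manner of Blackwell [11], using exponential weights [12].

### D. Organization

Section II gives the model. Section III presents the policy, its optimality, and a comparison with codes without feedback. Section IV treats channels that are not regular. Section V gives examples, and Section VI concludes. The proofs are in the Appendix.

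## II. System Model and Problem Formulation

### A. System Model

The channel $W(y_1,\dots,y_K|x)$ has finite alphabets $\mathcal X,\mathcal Y_1,\dots,\mathcal Y_K$ and marginals $W_k$. The outputs may be dependent given the input. We discard letters of $\mathcal Y_k$ that no input can produce.

The message $m$ is uniform on $\{1,\dots,M\}$. The input $X_t$ is a function of $m$ and the outputs of all receivers before time $t$. Receiver $k$ computes $\hat m_k$ from $Y_k^n$.

### B. Objective

Let $P_e(n,R)$ be the least value of $\mathbf P(\hat m_k\ne m\text{ for some }k)$ over codes of length $n$ with $M\ge e^{nR}$. Let $\underline E(R)$ and $\overline E(R)$ be the lower and upper limits of $-n^{-1}\log P_e(n,R)$. When they agree, we write $E(R)$. Randomized codes, or the criterion $\max_k\mathbf P(\hat m_k\neq m)$, give the same exponents.

### C. Notations

Logarithms are natural. Write $W_x=W(\cdot|x)$ and $W_{k,x}=W_k(\cdot|x)$. Let $\mathcal V$ be the set of broadcast channels with $V_x\ll W_x$ for all $x$. For $\theta\in\mathbb R_+^K$ put $|\theta|=\sum_k\theta_k$, and let $\Delta=\{\eta\ge0:|\eta|=1\}$. Define
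$$L(P,\theta)=\sum_k\theta_kI(P,W_k),\qquad \Psi(\theta)=\max_PL(P,\theta).$$
The capacity is
$$C=\max_P\min_kI(P,W_k)=\min_{\eta\in\Delta}\Psi(\eta),$$
and we assume $C>0$. Let $\mathcal P^*$ and $\mathcal H^*$ be the sets of optimal $P$ and $\eta$. Next, define
$$E_0(\theta,P)=\min_{V\in\mathcal V}\Big[D(V\|W|P)+\sum_k\theta_kI(P,V_k)\Big],\qquad G(\rho)=\min_{\eta\in\Delta}E_0(\rho\eta).$$
Thus $E_0(\theta)=\max_PE_0(\theta,P)$ and $E^*(R)=\max_{\rho\in[0,1]}[G(\rho)-\rho R]$. Finally, let
$$\sigma^2(P,\theta)=\sum_{x:P(x)>0}P(x)\operatorname{Var}_{Y\sim W_x}\Big[\sum_k\theta_k\log\frac{W_k(Y_k|x)}{PW_k(Y_k)}\Big].$$
Both $E_0(\theta,P)$ and $\sigma^2(P,\theta)$ are jointly continuous.

Take $P^*\in\mathcal P^*$ and $\eta^*\in\mathcal H^*$, with supports $\mathcal X^*$ and $\mathcal K^*$. For $k\in\mathcal K^*$ put $Q_k^*=P^*W_k$ and $d_k(x)=D(W_{k,x}\|Q^*_k)$. By optimality, $\sum_k\eta_k^*d_k(x)\le C$ with equality on $\mathcal X^*$, so these $Q^*_k$ are strictly positive. Also $I(P^*,W_k)\ge C$ with equality on $\mathcal K^*$.

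**Definition 1.** The channel is *regular* if, for some such pair $(P^*,\eta^*)$:

- **(R1)** These inequalities are strict outside $\mathcal X^*$ and $\mathcal K^*$, respectively.
- **(R2)** The vectors $(d_k(x))_{x\in\mathcal X^*}$, $k\in\mathcal K^*$, are linearly independent.
- **(R3)** The vectors $(W_{k,x},d_k(x))_{k\in\mathcal K^*}$, $x\in\mathcal X^*$, are linearly independent.
- **(R4)** $\sigma^2(P,\eta^*)>0$ for every maximizer $P$ of $L(\cdot,\eta^*)$.

## III. The Laggard-Weighted Policy

### A. The Policy

Fix $\rho\in(0,1]$, and split the transmission into $B$ blocks of length $N=\lfloor n/B\rfloor$. For every block $b$, message $m$ and $N$-type $P$, the codebook contains a word $\mathbf x_b(m,P)$ of type $P$.

Let $S_k(b)$ be the sum, over the first $b$ blocks, of the empirical mutual information between the transmitted word and the output of receiver $k$. Before block $b$, the encoder forms the weights $\eta_b\in\Delta$ given by
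$$\eta_{b,k}\propto\exp\big(-S_k(b-1)/\sqrt B\big).\tag{2}$$
It chooses an $N$-type $P_b$ maximizing $E_0(\rho\eta_b,\cdot)$ and sends $\mathbf x_b(m,P_b)$.

Receiver $k$ does not know the types that were used. It maximizes the sum of the $B$ empirical mutual informations over all messages and all sequences of types, and declares the maximizing message.

The weights (2) keep the smallest score close to the accumulated weighted average of the scores. To cause an error, the channel must therefore depress that average, and not just the score of one receiver.

### B. Performance Analysis

**Theorem 1 (reliability function).** *If $W$ is regular, there is $R_0<C$ such that $E(R)$ exists and equals $E^*(R)$ for all $R\in(R_0,C)$.*

**Proposition 1.** *Fix alphabets with at least two letters each. Lebesgue-almost every broadcast channel is regular. The same holds among channels with conditionally independent outputs.*

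Theorem 1 follows from the next two bounds, which require no regularity.

**Theorem 2 (achievability).** *For every $R>0$, $\underline E(R)\ge E^*(R)$. The bound is approached by the laggard-weighted policy as $B\to\infty$.*

**Theorem 3 (sphere packing).** *Let $R>0$, $F\ge0$ and $a,\ell\in\mathbb R^K_+$, with $\ell\ne0$. Suppose that*
$$E_0(a+r\ell)-R|a+r\ell|\le F\quad\text{for all }r\ge0,\tag{3}$$
$$\Psi(a)-R|a|\le F.\tag{4}$$
*Then $\overline E(R_1)\le F$ for every $R_1>R$.*

The proofs are in Appendices B–E, and we outline them here. For Theorem 3, an auxiliary channel is tilted block by block. Condition (3) allows two running sums to be kept small: an $\ell$-weighted information surplus, and the cost of tilting corrected by an $a$-weighted surplus. The correction could hide excess cost if the $a$-weighted surplus became very negative. Condition (4) lets us stop tilting before that happens, because some receiver is then bound to fail.

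For Theorem 1, we show that the weights attaining $G(\rho)$ form an analytic curve, and we take the half-line in (3) tangent to it. For $K=1$ and $a=0$, Theorem 3 reduces to the bound of [3], [4].

### C. Comparison with Codes without Feedback

Let $E_{\rm nf}$ denote the upper-limit exponent without feedback. Applying the constant-composition sphere-packing bound [9, Ch. 10] to each receiver gives, for $0<R'<R$,
$$E_{\rm nf}(R)\le\sup_P\min_k\ \min_{V_k:\,I(P,V_k)\le R'}D(V_k\|W_k|P).\tag{5}$$
Let $\sigma_k^2$ be the value of $\sigma^2(P^*,\theta)$ at the $k$th unit vector $\theta$.

**Proposition 2.** *If $W$ is regular, then*
$$\limsup_{R\uparrow C}\frac{E_{\rm nf}(R)}{(C-R)^2}\le\frac1{2(\sum_k\eta^*_k\sigma_k)^2},\qquad\lim_{R\uparrow C}\frac{E(R)}{(C-R)^2}=\frac1{2\sigma^2(P^*,\eta^*)}.$$

For conditionally independent outputs, $\sigma^2(P^*,\eta^*)=\sum_k(\eta_k^*\sigma_k)^2$. Feedback then strictly increases the exponent near capacity whenever two of the numbers $\eta_k^*\sigma_k$ are positive. If all $K$ of them are equal, the limiting gain is at least $K$.

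## IV. Extension to Channels That Are Not Regular

Without regularity, neither the optimal input nor the optimal weights need be unique. Define
$$\sigma_*^2=\max_{\eta\in\mathcal H^*}\min_{P\in\mathcal P^*}\sigma^2(P,\eta).$$

**Theorem 4.** *For every channel with $\sigma_*^2>0$, both $\underline E(R)$ and $\overline E(R)$ equal*
$$(1+o(1))\,\frac{(C-R)^2}{2\sigma_*^2}\qquad\text{as }R\uparrow C.$$

The proof is in Appendix G.

## V. Numerical Examples

**Beam switching.** The input is an address $j\in\{1,\dots,K\}$ and a bit. Receiver $j$ sees the bit through a binary symmetric channel with crossover probability $p\in(0,1/2)$. The other receivers see independent fair bits. Let
$$E_p(s)=s\log2-(1+s)\log\big(p^{1/(1+s)}+(1-p)^{1/(1+s)}\big).$$
Then $E_0(\theta)=\max_jE_p(\theta_j)$. The upper bound follows from uniform $Q_k$ in (6) below, and the lower bound from an input using a single address. Hence $G(\rho)=E_p(\rho/K)$.

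Theorems 2 and 3, with $a=0$ and $\ell=(1,\dots,1)$, give
$$E(R)=\max_{s\ge0}\,[E_p(s)-sKR]\qquad\text{for }E_p'(1/K)/K\le R<C.$$
Without feedback, some address has frequency at most $1/K$. So (5) gives $E_{\rm nf}(R)\le E(R)/K$ on this range, and time sharing attains equality. The gain is therefore exactly $K$. For $K=2$ and $p=1/9$, where $C\approx0.1722$, the values are as follows.

| $R$ | $E(R)$ | $E_{\rm nf}(R)$ |
|---|---|---|
| 0.1415 | 0.0047 | 0.0024 |
| 0.1213 | 0.0138 | 0.0069 |
| 0.0964 | 0.0333 | 0.0166 |

**Unequal beams.** Now give the beams different crossover probabilities, with capacities $C_j$ and dispersions $v_j$. Then $1/C=\sum_j1/C_j$, $\eta^*_j=C/C_j$ and $\sigma_*^2=\sum_j(\eta_j^*)^3v_j$.

With $a=0$ and $\ell\in\Delta$, Theorem 3 gives the largest of the single-beam sphere-packing exponents at the rates $R/\ell_j$. Optimizing $\ell$ yields Theorem 4's expression with $(\sum_j(\eta_j^*)^2\sqrt{v_j})^2$ in place of $\sigma_*^2$. By Jensen's inequality, this bound is strictly weaker unless all $\sqrt{v_j}/C_j$ agree. The offset $a$ is thus needed even for the leading term.

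## VI. Conclusion

The fixed-length reliability function of multicast with feedback was determined near capacity for almost every discrete memoryless channel. Its leading term was determined for every channel with $\sigma_*^2>0$. The exact exponent at low rates, and on the exceptional set of channels, remains open.

## VII. Appendix

### A. Preliminary Lemmas

For a tuple $Q=(Q_k)$ of output distributions, let
$$\psi_x(\theta,Q)=\min_{v\ll W_x}\Big[D(v\|W_x)+\sum_k\theta_kD(v_k\|Q_k)\Big],$$
where $v_k$ is the $k$th marginal of $v$. Terms with $\theta_k=0$ are omitted. Since $I(P,V_k)=\min_{Q_k}\sum_xP(x)D(V_{k,x}\|Q_k)$,
$$E_0(\theta,P)=\min_Q\sum_xP(x)\psi_x(\theta,Q),\qquad E_0(\theta)\le\max_x\psi_x(\theta,Q)\ \text{ for all }Q.\tag{6}$$
Directly from the definitions, for $s\ge1$ and $\theta'\ge0$,
$$\psi_x(s\theta,Q)\le s\psi_x(\theta,Q),\qquad E_0(s\theta+\theta')\le sE_0(\theta)+|\theta'|\log|\mathcal X|.\tag{7}$$

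**Lemma 1 (exponential weights [12]).** *Let $z_1,\dots,z_B\in[-\Lambda,\Lambda]^J$. Let $w_b$ be the probability vector with $w_{b,j}\propto\exp(B^{-1/2}\sum_{i<b}z_{i,j})$. Then for every $b\le B$,*
$$\max_j\sum_{i\le b}z_{i,j}\le\sum_{i\le b}w_i\cdot z_i+(\log J+\Lambda^2/2)\sqrt B.$$

*Proof.* By Hoeffding's lemma, $\log\sum_j\exp(B^{-1/2}\sum_{i\le b}z_{i,j})$ increases in step $b$ by at most $B^{-1/2}w_b\cdot z_b+\Lambda^2/(2B)$. Its initial value is $\log J$. Summing the increments gives the claim. ∎

**Lemma 2.** *Let $\theta\ge0$ and $\varepsilon>0$. There are $V\in\mathcal V$ and $Q$, with $Q_k(y)\ge(1-e^{-\varepsilon})/|\mathcal Y_k|$, such that for all $x$,*
$$D(V_x\|W_x)+\sum_k\theta_kD(V_{k,x}\|Q_k)\le E_0(\theta)+\varepsilon|\theta|.$$
*The same holds with $V=W$ and with $\Psi$ in place of $E_0$.*

*Proof.* The $P$-average of the left side is linear in $P$. It is continuous and jointly convex in $(V,Q)$ on the stated compact convex set. By the minimax theorem, it suffices to find $(V,Q)$ for each given $P$. Take $V$ attaining $E_0(\theta,P)$, or $V=W$ for the second claim. Take $Q_k=e^{-\varepsilon}PV_k+(1-e^{-\varepsilon})/|\mathcal Y_k|$. Then $\sum_xP(x)D(V_{k,x}\|Q_k)\le I(P,V_k)+\varepsilon$. ∎

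**Lemma 3.** *Let $Y\sim W_x$ and $f=\sum_k\theta_k\log(W_k(Y_k|x)/Q_k(Y_k))$, where $Q_k>0$ on the support of $W_{k,x}$. Then*
$$-\log\mathbf Ee^{-f}\le\psi_x(\theta,Q)\le-(1+|\theta|)\log\mathbf Ee^{-f/(1+|\theta|)}.\tag{8}$$
*Moreover, uniformly in $P$ as $\theta\to0$,*
$$E_0(\theta,P)=L(P,\theta)-\tfrac12\sigma^2(P,\theta)+O(|\theta|^3).\tag{9}$$

*Proof.* We have $\sum_k\theta_kD(v_k\|Q_k)=\mathbf E_vf+\sum_k\theta_kD(v_k\|W_{k,x})$, and $0\le D(v_k\|W_{k,x})\le D(v\|W_x)$. The Gibbs variational formula gives (8).

Now take $Q_k=PW_k$. By (6), $E_0(\theta,P)$ is at most the $P$-average of the right side of (8). Convexity gives $D(PV_k\|PW_k)\le D(V_k\|W_k|P)$, and hence $\sum_k\theta_kI(P,V_k)\ge\sum_xP(x)\mathbf E_{V_x}f$. So $E_0(\theta,P)$ is at least the $P$-average of the left side of (8).

For $P(x)>0$, we have $|f|=O(|\theta|\lambda_x)$, where $\lambda_x=1+\log(1/P(x))$. Both sides of (8) therefore equal $\mathbf Ef-\frac12\operatorname{Var}f+O(|\theta|^3\lambda_x^3)$. Since $P(x)\lambda_x^3$ is bounded, (9) follows. ∎

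### B. Proof of Theorem 3

Fix $0<\varepsilon<(R_1-R)/3$ and an integer $B$. Consider codes with $M\ge e^{nR_1}$. Adding fewer than $B$ unused symbols does not affect exponents, so we assume $n=BN$.

**Step 1: The auxiliary channel.** Before block $b$ we choose a pair $(V^b,Q^b)$ from Lemma 2. Let $c_b$ be the average of $D(V^b_{X_t}\|W_{X_t})$ over the times $t$ in the block. Let $u_b\in\mathbb R^K$ be the corresponding average of the vector $(D(V^b_{k,X_t}\|Q_k^b)-R-\varepsilon)_k$. Put
$$z_b=(c_b+a\cdot u_b-F,\ \ \ell\cdot u_b).$$
These quantities are bounded independently of $B$ and $N$. Below, $\kappa$ denotes constants with the same independence.

In the first phase, form the weights $w_b$ of Lemma 1 from $z_1,\dots,z_{b-1}$. Apply Lemma 2 with $\theta=a+(w_{b,2}/w_{b,1})\ell$. By (3), $w_b\cdot z_b\le0$ whatever inputs are sent. Hence, throughout this phase,
$$\sum_{i\le b}(c_i+a\cdot u_i-F)\le\kappa\sqrt B,\qquad\sum_{i\le b}\ell\cdot u_i\le\kappa\sqrt B.\tag{10}$$

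End the first phase after the first block $b$, if any, for which
$$\sum_{i\le b}a\cdot u_i<-(B-b)F.\tag{11}$$
In every later block $i$, use $V^i=W$ and the tuple $Q$ from the second claim of Lemma 2 with $\theta=a$. Then $c_i=0$, and (4) gives $a\cdot u_i\le F$.

**Step 2: Bounds for every input sequence.** We claim that
$$\sum_{i\le B}c_i\le BF+\kappa\sqrt B,\qquad\min_k\sum_{i\le B}u_{i,k}\le\kappa\sqrt B.\tag{12}$$
If (11) never holds, then $\sum_{i\le B}a\cdot u_i\ge0$, and (12) follows from (10).

If (11) first holds at $b$, then $\sum_{i\le B}a\cdot u_i<0$, which gives the second bound. Since (11) fails at $b-1$, (10) gives
$$\sum_{i<b}c_i\le(b-1)F+\kappa\sqrt B+(B-b+1)F.$$
Adding the bounded term $c_b$ gives the first bound. Now fix $B$ so large that $\kappa/\sqrt B\le\varepsilon$.

**Step 3: Some receiver fails.** Let $\tilde{\mathbf P}$ be the law obtained by running the code over these auxiliary channels. With $b$ denoting the block containing $t$, put
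$$Z=\sum_t\log\frac{V^b(Y_t|X_t)}{W(Y_t|X_t)},\qquad J_k=\sum_t\log\frac{V^b_k(Y_{k,t}|X_t)}{Q^b_k(Y_{k,t})}.$$
The summands have uniformly bounded conditional variances. Their conditional means add up to $N\sum_bc_b$ and $N\sum_bu_{b,k}+n(R+\varepsilon)$, respectively. By (12) and Chebyshev's inequality for martingales, with $\tilde{\mathbf P}$-probability tending to one,
$$Z\le n(F+2\varepsilon),\qquad\min_kJ_k\le n(R+3\varepsilon).\tag{13}$$

The sequence $(Q^1,\dots,Q^B)$ depends only on the input types of the blocks. It therefore takes at most $T=(N+1)^{B|\mathcal X|}$ values. Let $\nu_k$ be the sum of the corresponding product distributions on $\mathcal Y_k^n$. Its total mass is at most $T$.

Write $y_{-k}$ for the outputs of the receivers other than $k$. On the event $J_k\le n(R+3\varepsilon)$,
$$\tilde{\mathbf P}(m,y^n)\le\frac{e^{n(R+3\varepsilon)}}M\,\nu_k(y_k^n)\prod_tV^b(y_{-k,t}|x_t,y_{k,t}),$$
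where undefined conditional distributions are chosen arbitrarily. For fixed $(m,y_k^n)$, the product sums to one over $y_{-k}^n$, as is seen by summing backward in time. Each $y_k^n$ is decoded to only one message. Thus
$$\tilde{\mathbf P}\big(\hat m_k=m,\ J_k\le n(R+3\varepsilon)\big)\le Te^{n(R+3\varepsilon)}/M\to0.$$

Together with (13), this shows that, with $\tilde{\mathbf P}$-probability tending to one, some receiver errs and $Z\le n(F+2\varepsilon)$. Changing measure gives $P_e(n,R_1)\ge(1-o(1))e^{-n(F+2\varepsilon)}$. Let $\varepsilon\to0$. ∎

### C. Proof of Theorem 2

Let $M=\lceil e^{nR}\rceil$. Draw all codewords independently and uniformly from their type classes. For fixed $B$, write $\operatorname{poly}(n)$ for factors bounded by a polynomial in $n$.

Let $\hat V^b\in\mathcal V$ be the conditional type of block $b$. Put $D_b=D(\hat V^b\|W|P_b)$ and $I_{b,k}=I(P_b,\hat V^b_k)$. By the choice of $P_b$ and uniform continuity,
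$$D_b+\rho\sum_k\eta_{b,k}I_{b,k}\ge E_0(\rho\eta_b,P_b)\ge G(\rho)-\varepsilon_N,$$
where $\varepsilon_N\to0$. Put $S=\min_kS_k(B)$. Lemma 1 with $z_{b,k}=-I_{b,k}$ gives, with probability one,
$$\sum_bD_b+\rho S\ge B(G(\rho)-\varepsilon_N)-\kappa\sqrt B,\tag{14}$$
where $\kappa$ depends only on $K$ and $|\mathcal X|$.

Condition on the sent message, its codewords and all outputs. The codewords of the other messages remain independent and uniform. A uniform word of a given type has a prescribed joint type with a fixed output word with probability at most $(N+1)^{|\mathcal X|}e^{-NI}$. Here $I$ is the mutual information of that joint type.

An error at receiver $k$ requires another message, with some sequence of types, to score at least $S_k(B)$. There are polynomially many sequences of joint types. So the conditional error probability is at most
$$\min\{1,\operatorname{poly}(n)Me^{-NS}\}\le\operatorname{poly}(n)M^\rho e^{-N\rho S}.$$

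Each $P_b$ is determined by the earlier joint types. Thus each sequence of joint types of the sent words and the outputs has probability at most $e^{-N\sum_bD_b}$. Summing over these sequences and using (14) gives
$$\underline E(R)\ge G(\rho)-\rho R-\kappa/\sqrt B.$$
Let $B\to\infty$ and optimize over $\rho$. ∎

### D. Proof of Theorem 1

**Step 1: Uniqueness.** For every $P$,
$$L(P,\eta^*)=\sum_xP(x)\sum_k\eta_k^*d_k(x)-\sum_k\eta_k^*D(PW_k\|Q_k^*).$$
By (R1), the maximizers of $L(\cdot,\eta^*)$ are exactly the distributions on $\mathcal X^*$ with $PW_k=Q_k^*$ for $k\in\mathcal K^*$. By (R3), the only maximizer with $I(P,W_k)=C$ for all $k\in\mathcal K^*$ is $P^*$. In particular, $\mathcal P^*=\{P^*\}$.

Any $\eta\in\mathcal H^*$ forms a saddle point with $P^*$. It is therefore supported on $\mathcal K^*$, and $\sum_k\eta_kd_k(x)=C$ on $\mathcal X^*$. By (R2), $\eta=\eta^*$.

**Step 2: An analytic curve.** Restrict the weights to $\mathcal K^*$. At $\theta=0$, the function minimized in $\psi_x$ has the nondegenerate critical point $v=W_x$. By the implicit function theorem, this extends to an analytic critical point $v_x(\theta,Q)$ near $(0,Q^*)$, for $\theta$ of either sign. For $\theta\ge0$ it is the minimizer, by convexity.

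Since $\psi_x(0,Q)=0$, the function $\phi_x(t,\eta,Q)=\psi_x(t\eta,Q)/t$ extends analytically to a neighborhood of $(0,\eta^*,Q^*)$. By (8),
$$\phi_x(0,\eta,Q)=\sum_k\eta_kD(W_{k,x}\|Q_k),\qquad\partial_t\phi_x(0,\eta^*,Q^*)=-s_x/2,$$
where $s_x$ is the variance of $\sum_k\eta_k^*\log(W_k(Y_k|x)/Q^*_k(Y_k))$ under $W_x$.

Consider the following square system in $(\eta,Q,P,g,\mu)$. Here $\eta$ and $P$ are distributions on $\mathcal K^*$ and $\mathcal X^*$, and $v_x=v_x(\rho\eta,Q)$. For $x\in\mathcal X^*$ and $k\in\mathcal K^*$,
$$\phi_x(\rho,\eta,Q)=g,\qquad Q_k=\sum_{x'}P(x')v_{k,x'},\qquad\sum_{x'}P(x')D(v_{k,x'}\|Q_k)=\mu.\tag{15}$$
At $\rho=0$, it is solved by $(\eta^*,Q^*,P^*,C,C)$. A kernel vector of its Jacobian there satisfies
$$\sum_k\dot\eta_kd_k(x)-\sum_{k,y}\eta_k^*W_k(y|x)\frac{\dot Q_k(y)}{Q_k^*(y)}=\dot g,\qquad\dot Q_k=\dot PW_k,\qquad\sum_x\dot P(x)d_k(x)=\dot\mu,\tag{16}$$
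where $\dot\eta$ and $\dot P$ each sum to zero.

Multiplying the first equation by $\dot P(x)$ and summing gives $\sum_{k,y}\eta_k^*\dot Q_k(y)^2/Q_k^*(y)=0$. Hence $\dot Q=0$. Averaging the first equation with $P^*$ gives $\dot g=0$, and averaging the third with $\eta^*$ gives $\dot\mu=0$. Now (R2) and (R3) give $\dot\eta=0$ and $\dot P=0$.

So (15) has a locally unique analytic solution $\eta(\rho),Q(\rho),P(\rho),g(\rho),\mu(\rho)$ for small $\rho$ of either sign. Differentiating the first equation and averaging with $P^*$ gives
$$g(0)=C,\qquad g'(0)=-\tfrac12\sigma^2(P^*,\eta^*)<0.\tag{17}$$

**Step 3: $G(\rho)=\rho g(\rho)$ for small $\rho>0$.** Let $\eta$ attain $G(\rho)$, and let $\mathcal T$ be its support. By (9) and Step 1, $\eta\to\eta^*$ and $G(\rho)/\rho\to C$ as $\rho\to0$. In particular, $\mathcal T\supseteq\mathcal K^*$ for small $\rho$.

Let $\varepsilon\to0$ in Lemma 2. Compactness and lower semicontinuity give $Q$ with $\max_x\psi_x(\rho\eta,Q)\le G(\rho)$. The minimizers $v_x$ satisfy $D(v_x\|W_x)\le G(\rho)\to0$. For small $\rho$, they therefore have the same support as $W_x$. This forces $Q_k>0$ for $k\in\mathcal T$.

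By (6), $(\eta,Q)$ is an interior minimizer of $\max_x\psi_x(\rho\eta,Q)$ among weights supported on $\mathcal T$. Each $v_x$ is unique, so $\psi_x$ is continuously differentiable there, with
$$\partial_{\theta_k}\psi_x=D(v_{k,x}\|Q_k),\qquad\partial_{Q_k(y)}\psi_x=-\theta_kv_{k,x}(y)/Q_k(y).$$
The first-order condition gives a distribution $P$, supported on the maximizing inputs, for which the last two equations of (15) hold for all $k\in\mathcal T$.

This $Q$ is a stationary point of the convex function $\sum_xP(x)\psi_x(\rho\eta,\cdot)$. Hence $G(\rho)=E_0(\rho\eta,P)\le\rho L(P,\eta)$.

Pass to a subsequence on which $\mathcal T$ is constant and $P\to P'$. Then $P'$ maximizes $L(\cdot,\eta^*)$. The numbers $I(P',W_k)$, $k\in\mathcal T$, all equal $\lim\mu$, and hence all equal $C$. Step 1 gives $P'=P^*$, and (R1) gives $\mathcal T=\mathcal K^*$.

It follows that $Q\to Q^*$. By (R1), $P$ eventually has support exactly $\mathcal X^*$. Thus $(\eta,Q,P,G(\rho)/\rho,\mu)$ solves (15) near the base point, and local uniqueness proves the claim.

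**Step 4: The tangent half-line.** By (17), for $R<C$ close to $C$ there is a unique small $\rho>0$ with
$$R=G'(\rho)=g(\rho)+\rho g'(\rho).$$
This $\rho$ is continuous in $R$ and tends to zero as $R\uparrow C$. Put
$$F=F(R)=G(\rho)-\rho R=-\rho^2g'(\rho)>0.$$

For $t\ge t_1:=\rho^{3/2}$, define
$$u=\rho-\frac{\rho^2}t,\qquad\zeta_t=\eta(\rho)+u\eta'(\rho),\qquad\theta_t=t\zeta_t.$$
Since $|u|\le\sqrt\rho$, we have $\zeta_t\in\Delta$ for small $\rho$. Also $\theta_t=a+(t-t_1)\ell$, where $a=\theta_{t_1}\ge0$ and $\ell=\eta(\rho)+\rho\eta'(\rho)\ge0$. We verify (3) and (4) for this half-line.

Let $q=(q_k)_{k\in\mathcal K^*}$ range over tuples with $\sum_yq_k(y)=0$. Linear programming duality and Step 1 give
$$\sup_q\min_{x\in\mathcal X^*}\Big[\frac{s_x}2+\sum_{k,y}\eta_k^*W_k(y|x)\frac{q_k(y)}{Q_k^*(y)}\Big]=\min_{P:\,L(P,\eta^*)=C}\tfrac12\sigma^2(P,\eta^*).$$
The right side is positive by (R4). So there are $q$, $c>0$ and a convex neighborhood of $(0,\eta^*,Q^*)$ with the following property. In this neighborhood, the derivative of $\phi_x$ in the direction $(1,0,q)$ is at most $-c$ for every $x\in\mathcal X^*$.

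By (R1), we may shrink the neighborhood and take $R$ close to $C$ so that $\phi_x(0,\eta,Q)<R$ there for all $x\notin\mathcal X^*$. Fix a small $t_0>0$, and then take $\rho$ small.

**Step 5: Verifying (3) and (4).** For $t_1\le t\le t_0$, put
$$w=t-\rho-u=\frac{(t-\rho)^2}t,\qquad Q^{(t)}=Q(\rho+u)+wq.$$
Then $0\le w\le\max(\sqrt\rho,t_0)$, so the points used below lie in the neighborhood. Moreover, $u^2=\rho^2w/t\le\sqrt\rho\,w$ and $\zeta_t=\eta(\rho+u)+O(u^2)$. For $x\in\mathcal X^*$, (15) gives
$$\begin{aligned}\phi_x(t,\zeta_t,Q^{(t)})&\le\phi_x(\rho+u,\zeta_t,Q(\rho+u))-cw\\&=g(\rho+u)+O(u^2)-cw\\&\le g(\rho)+ug'(\rho)-cw/2.\end{aligned}$$
Since $t(u-\rho)=-\rho^2$, this becomes
$$t\big[\phi_x(t,\zeta_t,Q^{(t)})-R\big]\le F-\tfrac c2(t-\rho)^2.\tag{18}$$
For $x\notin\mathcal X^*$, we have $\phi_x(t,\zeta_t,Q^{(t)})\le\phi_x(0,\zeta_t,Q^{(t)})<R$. By (6), condition (3) holds for $t\le t_0$.

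For $t>t_0$, use the tuple $Q^{(t_0)}$. For $x\in\mathcal X^*$, (7) and (18) give
$$\frac{\psi_x(\theta_t,Q^{(t_0)})}t\le\phi_x(t_0,\zeta_t,Q^{(t_0)})\le R-\frac{ct_0}2+o(1)$$
as $\rho\to0$, uniformly in $t$. The other inputs are handled as before. Thus (3) holds on the whole half-line.

Finally, $\Psi(a)\le t_1\max_x\phi_x(0,\zeta_{t_1},Q^{(t_1)})$. Changing the first argument of $\phi_x$ from $t_1$ to $0$ changes the left side of (18) by $O(t_1^2)=O(\rho^3)$. This is smaller than $\frac c2(\rho-t_1)^2$, so (4) holds.

Theorems 2 and 3 now give
$$F(R)\le E^*(R)\le\underline E(R)\le\overline E(R)\le\lim_{R'\uparrow R}F(R')=F(R).\qquad∎$$

### E. Proof of Proposition 1

Almost every channel is strictly positive and has $C>0$. For such a channel, $s_x=0$ would force $W_{k,x}=Q_k^*$ for all $k\in\mathcal K^*$. This is impossible for $x\in\mathcal X^*$, so (R4) holds for every optimal pair satisfying (R1).

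Conditions (R1)–(R3) depend only on the marginals. It suffices to prove them for almost every tuple of positive marginals.

Fix candidate supports for $P$ and $\eta$. Let $\Phi(W,P,\eta)$ be the gradient of $L$ along the corresponding open faces, on the open set where $L>0$. We use the parametric transversality theorem [13]: if a smooth map is a submersion at its zeros, then for almost every parameter value, zero is a regular value of the restricted map.

At a zero of $\Phi$, put $d_k(x)=D(W_{k,x}\|PW_k)$. Then $\sum_k\eta_kd_k(x)=L$ and $I(P,W_k)=L$ on the supports. The calculation following (16) shows that the kernel of the Hessian in $(P,\eta)$ consists of the vectors satisfying
$$\dot PW_k=0,\qquad\sum_x\dot P(x)d_k(x)=0,\qquad\sum_k\dot\eta_kd_k(x)=0.$$
This kernel is trivial exactly when (R2) and (R3) hold.

Suppose $(\dot P,\dot\eta)$ annihilates the range of the full derivative of $\Phi$. Then it lies in this kernel. Differentiating in the row $W_{k,x}$ shows in addition that
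$$\big(\dot\eta_kP(x)+\eta_k\dot P(x)\big)\log\frac{W_k(y|x)}{PW_k(y)}$$
is constant in $y$. Hence $(\dot\eta_kP(x)+\eta_k\dot P(x))\,d_k(x)=0$. Summing over $k$ gives $L\dot P(x)=0$, and then summing over $x$ gives $L\dot\eta_k=0$. So $\Phi$ is a submersion at its zeros, and (R2) and (R3) hold almost everywhere.

A failure of (R1) adds one of the equations
$$\sum_k\eta_kD(W_{k,x_0}\|PW_k)=L\qquad\text{or}\qquad I(P,W_{k_0})=L,$$
with $x_0$ or $k_0$ outside the supports. Since $L>0$, the new equation has a nonzero derivative in the rows indexed by $x_0$, or in $W_{k_0}$. The map $\Phi$ does not depend on these variables, so the enlarged map is again a submersion at its zeros. It has more equations than $(P,\eta)$ has coordinates, and thus has no zero for almost every $W$. There are finitely many choices of supports, which completes the proof. ∎

### F. Proof of Proposition 2

The limit for $E(R)$ follows from (17) and $E(R)=-\rho^2g'(\rho)$.

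Suppose $E_{\rm nf}(C-\delta)>\alpha\delta^2$ along a sequence $\delta\to0$, where $\alpha>0$. Put $R'=C-\delta-\delta^2$. By (5), there is $P=P_\delta$ such that, for every $k$,
$$D(V_k\|W_k|P)\le\alpha\delta^2\quad\text{implies}\quad I(P,V_k)>R'.$$
Taking $V_k=W_k$ shows that $P\to P^*$.

For $k\in\mathcal K^*$ with $\sigma_k>0$, let $\imath=\log(W_k/PW_k)$, which is bounded on the support of $W_k$. Put
$$V_k=W_k\big(1-s(\imath-\mathbf E[\imath\mid x])\big),\qquad s=(1-\varepsilon)\delta\sqrt{2\alpha}/\sigma_k.$$
Then $D(V_k\|W_k|P)=(1+o(1))s^2\sigma_k^2/2<\alpha\delta^2$, and $I(P,V_k)\le I(P,W_k)-(1+o(1))s\sigma_k^2$. Therefore
$$I(P,W_k)-R'\ge(1-\varepsilon-o(1))\,\delta\sigma_k\sqrt{2\alpha}.$$
This also holds when $\sigma_k=0$. Average with $\eta^*$ and use $L(P,\eta^*)\le C$. Letting $\delta\to0$ and then $\varepsilon\to0$ gives $\sqrt{2\alpha}\sum_k\eta_k^*\sigma_k\le1$. ∎

### G. Proof of Theorem 4

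Write $\delta=C-R$.

**Step 1: Achievability.** Let $\eta_\rho$ attain $G(\rho)$. By (9), its limit points as $\rho\to0$ lie in $\mathcal H^*$. Every $P\in\mathcal P^*$ has $L(P,\eta_\rho)\ge C$. Hence
$$G(\rho)\ge\rho C-\frac{\rho^2}2\min_{P\in\mathcal P^*}\sigma^2(P,\eta_\rho)-O(\rho^3)\ge\rho C-\frac{\rho^2}2(\sigma_*^2+o(1)).$$
Take $\rho=\delta/\sigma_*^2$ in Theorem 2.

**Step 2: A dual vector.** Let $\eta\in\mathcal H^*$ attain $\sigma_*^2$. Let $\mathcal A$ be the compact convex set of maximizers of $L(\cdot,\eta)$. On $\mathcal A$, the distribution $PW_k$ is constant whenever $\eta_k>0$. So $\sigma^2(\cdot,\eta)$ is affine on $\mathcal A$.

Put $J(P)=(I(P,W_k)-C)_k$. Its coordinates are concave, and $\mathcal P^*=\{P\in\mathcal A:J(P)\ge0\}$. The minimax theorem gives
$$\sup_{\xi\ge0}\min_{P\in\mathcal A}\big[\sigma^2(P,\eta)-2\xi\cdot J(P)\big]=\sigma_*^2.$$
Fix $0<\varepsilon<\sigma_*^2/2$ and put $s=\sigma_*^2-\varepsilon$. Choose $\xi$ for which this minimum exceeds $s$. By compactness, there is $\lambda\ge0$ such that for every $P$,
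$$2\xi\cdot J(P)\le\sigma^2(P,\eta)-s+\lambda\big(C-L(P,\eta)\big).\tag{19}$$

**Step 3: The half-line.** Put
$$\rho=\frac\delta{s-\varepsilon},\qquad F=\frac{\rho^2s}2,\qquad\theta_t=t\eta+(2\rho t-\rho^2)\xi\quad(t\ge\rho/2).$$
This is the half-line with $a=\rho\eta/2$ and $\ell=\eta+2\rho\xi$. Condition (4) holds because $\Psi(a)-R|a|=\rho\delta/2\le F$.

Fix $T>\max\{1,(s/2+|\xi|\log|\mathcal X|)/\varepsilon\}$. For $\rho/2\le t\le T\rho$ and small $\rho$, (9) and (19) give, uniformly in $P$,
$$\begin{aligned}E_0(\theta_t,P)-R|\theta_t|&\le-t(1-\lambda\rho)\big(C-L(P,\eta)\big)-\frac{(t-\rho)^2}2\sigma^2(P,\eta)\\&\qquad-\frac s2(2\rho t-\rho^2)+\delta t+O(\rho^3)\\&\le F-\varepsilon\rho t+O(\rho^3)\le F.\end{aligned}$$

For $t=hT\rho$ with $h>1$, we have $\theta_t=h\theta_{T\rho}+(h-1)\rho^2\xi$. By (7) and the preceding bound at $t=T\rho$,
$$E_0(\theta_t)-R|\theta_t|\le h\rho^2\big[s/2-\varepsilon T+|\xi|\log|\mathcal X|+O(\rho)\big]<0.$$
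Thus (3) holds. Theorem 3 gives
$$\overline E(R_1)\le\frac{s\,\delta^2}{2(s-\varepsilon)^2}\qquad\text{for all }R_1>C-\delta.$$
Let $\delta\downarrow C-R_1$, then $R_1\uparrow C$, and finally $\varepsilon\to0$. ∎
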